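\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof of Koiran's Uniqueness Theorem\\
for Overcomplete Tensor Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Koiran's uniqueness theorem for
tensors of format $n \times n \times p$ and rank $n \leq r \leq 4n/3$, over any
field. We attach to a decomposition a family of $n \times n$ matrices, its
moments. They obey a linear recurrence whose coefficients and initial values can
be read from the tensor, and they determine the decomposition by polynomial
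interpolation. The proof uses neither commuting extensions nor Jennrich's
uniqueness theorem. It also needs fewer hypotheses than the original: two rank
conditions on a single triple of matrices suffice, whatever the number of slices.

The same recurrence gives a polynomial time decomposition algorithm under these
weaker hypotheses. An explicit example with slices of size $3$ shows that the
hypotheses hold generically when $p \geq 4$.
\end{abstract}

\section{Introduction}

Let $K$ be a field. We consider tensors $T \in K^{n \times n \times p}$ and
their decompositions
\begin{equation} \label{eq:decomp}
T=\sum_{i=1}^r u_i \otimes v_i \otimes w_i,
\qquad u_i,v_i \in K^n,\ w_i \in K^p.
\end{equation}
The least possible number of terms is the rank of $T$. A decomposition is
\emph{essentially unique} if every decomposition with the same number of terms
consists of the same rank one tensors, in some order. It is \emph{overcomplete}
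if $r>n$.

The classical criterion for uniqueness is Kruskal's~\cite{kruskal77}. In our
format it requires $2r+2 \leq 2n+p$, so for $p=4$ it stops at $r=n+1$.
Koiran~\cite{koiran25} found a criterion which reaches $r=4n/3$ for every
$p \geq 4$, and which comes with an efficient algorithm. In this paper we derive
both the criterion and an algorithm from one elementary matrix identity.

\subsection{Uniqueness theorem.}

The \emph{slices} of $T$ are the $n \times n$ matrices $T_1,\ldots,T_p$ obtained
by fixing the last index. We write $[X,Y]=XY-YX$, and $\Ima X$ for the column
space of $X$. For an ordered triple $(X,Y,Z)$ of matrices of size $n$, consider
the two inequalities
\begin{equation} \label{eq:C}
\rk [X,Y] \geq 2(r-n), \qquad
\dim\bigl(\Ima [X,Y]+\Ima [X,Z]\bigr) \geq 3(r-n).
\end{equation}
In the terminology of~\cite{koiran25}, matrices $A_1,\ldots,A_{p-1}$ satisfy
\emph{hypothesis $(H_{klm})$} if both inequalities are equalities for each of the
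six orderings of $(A_k,A_l,A_m)$. Here is the main theorem of that paper, in its
general form.

\begin{theorem}[Koiran] \label{th:koiran}
Let $T$ be given by~(\ref{eq:decomp}), where $p \geq 4$ and no two of the $w_i$
are linearly dependent. Let $A$ be an invertible matrix in the span of the
slices, and set $A_k=A^{-1}T_{k+1}$ for $1 \leq k \leq p-1$. Suppose that for
each $l \in \{2,\ldots,p-1\}$, hypothesis $(H_{1lm})$ holds for some
$m \notin \{1,l\}$. Then $T$ has rank $r$ and~(\ref{eq:decomp}) is essentially
unique.
\end{theorem}

We will prove the following statement.

\begin{theorem} \label{th:main}
Let $T$ be given by~(\ref{eq:decomp}), and suppose that:
\begin{enumerate}
\item No two of the $w_i$ are linearly dependent.
\item The span of the slices contains matrices $A,B_1,B_2,B_3$, with $A$
invertible, such that the triple $(A^{-1}B_1,A^{-1}B_2,A^{-1}B_3)$
satisfies~(\ref{eq:C}).
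\end{enumerate}
Then $T$ has rank $r$ and~(\ref{eq:decomp}) is essentially unique.
\end{theorem}

Theorem~\ref{th:koiran} follows by taking $(B_1,B_2,B_3)=(T_2,T_3,T_{m+1})$,
where $m$ is such that $(H_{12m})$ holds.

{\bf Genericity.} The second hypothesis forces $n \leq r \leq 4n/3$. Indeed, $A$
is a sum of $r$ matrices of rank at most one, and~(\ref{eq:C}) implies
$3(r-n) \leq n$. Koiran showed that in this range, and for $p \geq 4$, his
hypotheses hold for generic vectors $u_i,v_i,w_i$. Section~\ref{sec:generic}
contains a short proof of this fact. As usual, a property is \emph{generic} over
an infinite field if it holds outside the zero set of some nonzero polynomial.

\subsection{Decomposition algorithm.}

Under the hypotheses of Theorem~\ref{th:koiran}, the decomposition can be found
in randomized polynomial time~\cite{koiran25}. We obtain the same guarantee under
the hypotheses of Theorem~\ref{th:main}, and in the same two models of
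computation. In the first model, an arithmetic operation, an equality test or a
matrix diagonalization counts as one step. The second is the bit model, for
$K=\mathbb{Q}$.

Other algorithms have appeared since~\cite{koiran25}. Kothari, Moitra and
Wein~\cite{kmw24} use Koszul--Young flattenings to reach rank $(2-\epsilon)n$ for
generic tensors with enough slices. Sivan~\cite{sivan26} gives a polynomial time
algorithm over $\mathbb{R}$ under the condition of Lovitz and
Petrov~\cite{lp23}, which generalizes Kruskal's but still requires
$2r+2 \leq 2n+p$. These results have different hypotheses, and the original proof
of Theorem~\ref{th:koiran} is the only earlier one that we know of.

\subsection{Our approach: a recurrence on moments.}

The original proof goes through \emph{commuting extensions}. It enlarges the
matrices $A^{-1}T_k$ to commuting diagonalizable matrices of size $r$, in one way
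for each decomposition of $T$. By the main theorem of a companion
paper~\cite{koiran24}, any two such extensions agree up to an action of
$GL_{r-n}(K)$. Jennrich's uniqueness theorem~\cite{harshman70,lra93} is then
applied to the enlarged tensor, and its conclusion is carried back to $T$.

We work only with matrices of size $n$. After a normalization, we regard a
decomposition as a measure which puts the mass $u_iv_i^T$ at the point $w_i$. Its
moments are the matrices
$$\mu(f)=\sum_{i} f(w_i)\,u_iv_i^T,$$
where $f$ ranges over polynomials in $p$ variables. The tensor gives the moments
of degree at most one. For generic linear forms $x$ and $y$ we show that
$$\mu(xyf)=P\mu(x)\mu(yf)+(I_n-P)\mu(y)\mu(xf),$$
where the matrix $P$ does not depend on the decomposition. By induction on the
degree, all decompositions with $r$ terms have the same moments. A finitely
supported measure is determined by its moments, and uniqueness follows.

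Several ingredients come from earlier work. The commutator bound on tensor rank
is Strassen's~\cite{strassen83}. The closest source is~\cite{koiran24}, from
which we take the idea of intersecting the images of two commutators:
formula~(\ref{eq:inter}) below and the dimension count behind it correspond to
Section~3.1 of that paper, and the case $f=1$ of our recurrence corresponds to
its splitting of a commutator into two summands. Koiran~\cite{koiran25} also
replaces $A$ by a generic combination of slices; we do this for all four
matrices. The view of tensor decomposition as a moment extension problem is
developed in~\cite{bcmt10,bbcm13}, and Shi, Lindberg and Kileel~\cite{slk25}
obtain the missing moments of certain symmetric tensors of even order from linear
systems. Our contribution is the recurrence for arbitrary $f$, and the
observation that it makes the extensions and both auxiliary uniqueness theorems
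unnecessary. No result from these papers is assumed in our proofs.

\subsection{Organization of the paper.}

Section~\ref{sec:prelim} fixes notation, and the recurrence is derived in
Section~\ref{sec:moments}. The proof of Theorem~\ref{th:main} is completed in
Section~\ref{sec:unique}. We give the algorithm in Section~\ref{sec:algo} and the
genericity theorem in Section~\ref{sec:generic}.

\section{Preliminaries} \label{sec:prelim}

Until the end of Section~\ref{sec:algo}, $T$ and $r$ are as in
Theorem~\ref{th:main}. The $w_i$ are nonzero: this follows from the first
hypothesis if $r \geq 2$, and from $T \neq 0$ if $r=1$.

We use polynomials in variables $t_1,\ldots,t_p$, with coefficients in a field
$F$ containing $K$. For a linear form $x=x_1t_1+\cdots+x_pt_p$, let
$T(x)=x_1T_1+\cdots+x_pT_p$. Every decomposition of $T$ gives
\begin{equation} \label{eq:slices}
T(x)=\sum_i x(w_i)\,u_iv_i^T.
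\end{equation}

\begin{definition}
A quadruple $(a,x,y,z)$ of linear forms is \emph{admissible} if $T(a)$ is
invertible and the matrices
$$X=T(a)^{-1}T(x), \qquad Y=T(a)^{-1}T(y), \qquad Z=T(a)^{-1}T(z)$$
satisfy~(\ref{eq:C}) in each of their six orderings.
\end{definition}

\begin{lemma} \label{lem:indet}
If the $4p$ coefficients of $a,x,y,z$ are independent indeterminates over $K$,
then $(a,x,y,z)$ is admissible.
\end{lemma}

\begin{proof}
The inequalities~(\ref{eq:C}) are lower bounds on the ranks of $[X,Y]$ and of the
$n \times 2n$ matrix $([X,Y] \mid [X,Z])$. By the second hypothesis of
Theorem~\ref{th:main}, there is a value of the indeterminates at which
$\det T(a) \neq 0$ and each of these two matrices has a nonzero minor of the
required size. The determinant and the two minors are therefore nonzero rational
functions. The other five orderings follow by renaming the indeterminates.
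\end{proof}

\section{The moments of a decomposition} \label{sec:moments}

In this section $T=\sum_{i=1}^q u_i \otimes v_i \otimes w_i$ is an arbitrary
decomposition of $T$, with no independence assumption on the $w_i$. Let $a$ be a
linear form such that $T(a)$ is invertible and $a(w_i) \neq 0$ for all $i$.
Define
$$\bar u_i=a(w_i)\,T(a)^{-1}u_i, \qquad \bar w_i=\frac{w_i}{a(w_i)}, \qquad
\mu(f)=\sum_{i=1}^q f(\bar w_i)\,\bar u_iv_i^T$$
for $f \in F[t_1,\ldots,t_p]$. The map $\mu$ is $F$-linear, and we call its
values the \emph{moments} of the decomposition with respect to $a$.
By~(\ref{eq:slices}),
\begin{equation} \label{eq:initial}
\mu(1)=I_n, \qquad \mu(x)=T(a)^{-1}T(x) \quad\text{for every linear form } x.
\end{equation}
In matrix form we have $\mu(f)=U^TD_fV$, where $U$ and $V$ are the $q \times n$
matrices with rows $\bar u_i^T$ and $v_i^T$, and
$D_f=\diag(f(\bar w_1),\ldots,f(\bar w_q))$.

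\begin{lemma} \label{lem:defect}
For every linear form $x$ there is a subspace $E_x \subseteq F^n$ of dimension at
most $q-n$ such that, for all polynomials $f$,
$$\Ima\bigl(\mu(xf)-\mu(x)\mu(f)\bigr) \subseteq E_x.$$
\end{lemma}

\begin{proof}
Since $U^TV=I_n$, the kernel of $U^T$ has dimension $q-n$ and contains
$\Ima(I_q-VU^T)$. The identity
$$\mu(xf)-\mu(x)\mu(f)=U^TD_x\,(I_q-VU^T)\,D_fV$$
shows that we can take $E_x=U^TD_x(\ker U^T)$.
\end{proof}

In particular, if $X=\mu(x)$ and $Y=\mu(y)$ for two linear forms $x,y$, then
\begin{equation} \label{eq:comm}
[X,Y]=\bigl(\mu(yx)-YX\bigr)-\bigl(\mu(xy)-XY\bigr),
\quad\text{so}\quad \Ima [X,Y] \subseteq E_x+E_y.
\end{equation}

\begin{proposition} \label{prop:rec}
Suppose that $(a,x,y,z)$ is admissible and that $q \leq r$. Then $q=r$,
$E_x \cap E_y=\{0\}$, and
\begin{equation} \label{eq:inter}
E_x=\Ima [X,Y] \cap \Ima [X,Z], \qquad E_y=\Ima [X,Y] \cap \Ima [Y,Z].
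\end{equation}
Moreover, if $P$ is a matrix of size $n$ which is zero on $E_x$ and is the
identity on $E_y$, then for all polynomials $f$,
\begin{equation} \label{eq:rec}
\mu(xyf)=PX\mu(yf)+(I_n-P)Y\mu(xf).
\end{equation}
\end{proposition}

\begin{proof}
By~(\ref{eq:C}) and~(\ref{eq:comm}),
$$2(r-n) \leq \rk [X,Y] \leq \dim(E_x+E_y) \leq 2(q-n).$$
Hence $q=r$ and $\Ima [X,Y]=E_x+E_y$. In the same way $\Ima [X,Z]=E_x+E_z$ and
$\Ima [Y,Z]=E_y+E_z$. The second inequality in~(\ref{eq:C}) now says that
$E_x+E_y+E_z$ has dimension at least $3(r-n)$. This sum is therefore direct,
which gives $E_x \cap E_y=\{0\}$ and~(\ref{eq:inter}). Finally,
Lemma~\ref{lem:defect} gives
$$P\bigl(\mu(xyf)-X\mu(yf)\bigr)=0, \qquad
(I_n-P)\bigl(\mu(xyf)-Y\mu(xf)\bigr)=0,$$
and~(\ref{eq:rec}) is the sum of these two equations.
\end{proof}

\section{Proof of the uniqueness theorem} \label{sec:unique}

We now prove Theorem~\ref{th:main}. Let
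$T=\sum_{j=1}^q u'_j \otimes v'_j \otimes w'_j$ be any decomposition over $K$
into $q \leq r$ nonzero terms. Take $a,x,y,z$ with indeterminate coefficients as
in Lemma~\ref{lem:indet}, and let $F$ be the field of rational functions over $K$
in these coefficients. The form $a$ vanishes at no nonzero vector of $K^p$, so
Section~\ref{sec:moments} applies both to~(\ref{eq:decomp}) and to the new
decomposition. Let $\mu$ and $\mu'$ be their respective moments.
Proposition~\ref{prop:rec} gives $q=r$, and this proves that $\rk(T)=r$.

{\bf The moments are equal.} We show by induction on $d \geq 1$ that
$\nu=\mu-\mu'$ vanishes on all polynomials of degree at most $d$. For $d=1$ this
is~(\ref{eq:initial}). Assume that it holds for $d$, and let $f$ be a monomial of
degree $d-1$. The right-hand sides in~(\ref{eq:inter}) do not depend on the
decomposition, so $\mu$ and $\mu'$ satisfy~(\ref{eq:rec}) with the same matrix
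$P$. Since $\nu(xf)=\nu(yf)=0$, we obtain
$$0=\nu(xyf)=\sum_{k,l=1}^p x_ky_l\,\nu(t_kt_lf).$$
The matrices $\nu(t_kt_lf)$ have their entries in $K(a_1,\ldots,a_p)$, and the
products $x_ky_l$ are linearly independent over this field. Hence
$\nu(t_kt_lf)=0$ for all $k,l$. Every monomial of degree $d+1$ has the form
$t_kt_lf$, so the induction is complete.

{\bf The terms are equal.} Fix $i$. Let $f$ be a polynomial which equals $1$ at
$\bar w_i$ and vanishes at every other point of the set
$\{\bar w_1,\ldots,\bar w_r,\bar w'_1,\ldots,\bar w'_r\}$; a product of affine
functions will do. The equality $\mu(f)=\mu'(f)$ reads
$$\bar u_iv_i^T=\sum_{j \in J_i} \bar u'_j{v'_j}^T,
\qquad\text{where } J_i=\{j : \bar w'_j=\bar w_i\}.$$
Here we used that $\bar w_1,\ldots,\bar w_r$ are distinct, by the first
hypothesis of the theorem. For the same reason the sets $J_1,\ldots,J_r$ are
pairwise disjoint. They are nonempty, because $\rk(T)=r$ implies
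$\bar u_iv_i^T \neq 0$. As they all lie in $\{1,\ldots,r\}$, we have
$J_i=\{\sigma(i)\}$ for some permutation $\sigma$. With $j=\sigma(i)$, it follows
that
$$u_i \otimes v_i \otimes w_i
=\bigl(T(a)\bar u_iv_i^T\bigr) \otimes \bar w_i
=\bigl(T(a)\bar u'_j{v'_j}^T\bigr) \otimes \bar w'_j
=u'_j \otimes v'_j \otimes w'_j.$$
This proves Theorem~\ref{th:main}, and hence Theorem~\ref{th:koiran}. \qed

\section{Decomposition algorithm} \label{sec:algo}

To compute the decomposition we need only four moments of degree greater than
one. We arrange them in the matrices $H_1$ and $H_z$, where
$$H_f=\begin{pmatrix} \mu(f) & \mu(yf)\\ \mu(xf) & \mu(xyf) \end{pmatrix}.$$
Steps 3 and 4 below apply the classical diagonalization method of~\cite{lra93} to
this pair. The random choices are made in a finite set $S \subseteq F$. We take
$F=K$, or a finite extension of $K$ if this field is too small.

\medskip
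\noindent{\bf Algorithm 1.} The input is the tensor $T$ and the integer $r$.
\begin{enumerate}
\item Draw the coefficients of four linear forms $a,x,y,z$ independently and
uniformly from $S$. Compute $X,Y,Z$.
\item Compute $\mu(xy)$ from~(\ref{eq:inter}) and~(\ref{eq:rec}) with $f=1$.
Compute $\mu(xz)$ and $\mu(yz)$ in the same way, permuting $x,y,z$. Then compute
$\mu(xyz)$ from~(\ref{eq:rec}) with $f=z$.
\item Factor $H_1=LR$, where $L$ has $r$ columns and $R$ has $r$ rows. Solve
$H_z=LQR$ for $Q$, and find an invertible $M$ such that $M^{-1}QM$ is diagonal.
\item Let $\tilde u_i$ consist of the first $n$ entries of column $i$ of $LM$,
and $\tilde v_i$ of the first $n$ entries of row $i$ of $M^{-1}R$. Solve the
linear system
$$T=\sum_{i=1}^r \bigl(T(a)\tilde u_i\bigr) \otimes \tilde v_i \otimes \tilde w_i$$
for the vectors $\tilde w_i$, and return this decomposition.
\end{enumerate}
If a step cannot be carried out, the algorithm reports failure.

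\begin{theorem} \label{th:algo}
Under the hypotheses of Theorem~\ref{th:main}, Algorithm~1 returns the rank one
terms of~(\ref{eq:decomp}) with probability at least $1-27n^2/|S|$. It uses one
diagonalization, and a number of arithmetic operations and equality tests which
is polynomial in $n$ and $p$.
\end{theorem}

\begin{proof}
Suppose first that $(a,x,y,z)$ is admissible, that all the $a(w_i)$ are nonzero,
and that the $z(\bar w_i)$ are distinct. Admissibility is symmetric in $x,y,z$,
so by Proposition~\ref{prop:rec} step~2 computes the four moments
of~(\ref{eq:decomp}) correctly.

In~(\ref{eq:comm}), a matrix of rank at least $2(r-n)$ is written as the
difference of two matrices of rank at most $r-n$. Both must have rank $r-n$.
Taking the Schur complement of the block $\mu(1)=I_n$, we find
$$\rk H_1=n+\rk\bigl(\mu(xy)-XY\bigr)=r.$$
On the other hand $H_f=\hat U^TD_f\hat V$, where $\hat U=(U \mid D_xU)$ and
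$\hat V=(V \mid D_yV)$ have $r$ rows. Thus $LR$ and $\hat U^T\hat V$ are two
full rank factorizations of $H_1$, and there is an invertible matrix $G$ such
that $\hat U^T=LG$ and $\hat V=G^{-1}R$. The unique solution of $H_z=LQR$ is then
$Q=GD_zG^{-1}$. Its eigenvalues $z(\bar w_i)$ are distinct, so $M$ equals $G$ up
to the order and scaling of the columns. After renumbering, $T(a)\tilde u_i$ and
$\tilde v_i$ are therefore nonzero multiples of $u_i$ and $v_i$. Hence the system
at step~4 has a solution. By Theorem~\ref{th:main} applied over $F$, any solution
gives the terms of~(\ref{eq:decomp}).

It remains to bound the probability that one of our three assumptions fails. The
proof of Lemma~\ref{lem:indet} shows that admissibility is ensured by the
nonvanishing of $\det T(a)$ and of twelve minors of size at most $n$. When
$T(a)^{-1}$ is replaced by the adjugate of $T(a)$, each minor becomes a nonzero
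polynomial of degree at most $2n^2$ in the coefficients of $a,x,y,z$. The other
two assumptions ask for the nonvanishing of the polynomials $a(w_i)$ and
$z(w_i)a(w_j)-z(w_j)a(w_i)$ for $i<j$. The latter are nonzero because $w_i$ and
$w_j$ are linearly independent. The product of all these polynomials has degree
at most $n+24n^2+r^2 \leq 27n^2$, since $r \leq 4n/3$. We conclude by the
Schwartz--Zippel lemma~\cite{schwartz80,zippel79}: a nonzero polynomial of degree
$d$ vanishes at a uniformly random point of $S^{4p}$ with probability at most
$d/|S|$.

Apart from the diagonalization, the algorithm consists of a bounded number of
matrix sums, products and Gaussian eliminations, on matrices of polynomial size.
This gives the bound on the number of operations.
\end{proof}

\begin{theorem} \label{th:bit}
Suppose that the hypotheses of Theorem~\ref{th:main} hold with $K=\mathbb{Q}$.
With $S=\{1,\ldots,81n^2\}$, Algorithm~1 succeeds with probability at least $2/3$
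and runs in time polynomial in the bit size of $T$.
\end{theorem}

\begin{proof}
Under the three assumptions of the previous proof, the eigenvalues $z(\bar w_i)$
of $Q$ are rational. They can be found by factoring the characteristic polynomial
over $\mathbb{Q}$, and the eigenvectors by Gaussian elimination. Both operations
take polynomial time in the bit model~\cite{lll82,edmonds67}, as does the
computation of the characteristic polynomial. The algorithm is thus a composition
of a bounded number of polynomial time computations.
\end{proof}

\section{Genericity Theorem} \label{sec:generic}

Koiran deduces the following result from a genericity theorem for commuting
extensions~\cite{koiran24}. We obtain it from an explicit example.

\begin{theorem}[Koiran~\cite{koiran25}] \label{th:generic}
Let $K$ be infinite, $p \geq 4$ and $n \leq r \leq 4n/3$. For generic vectors
$u_i,v_i,w_i$ in~(\ref{eq:decomp}), no two of the $w_i$ are linearly dependent,
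every slice is invertible, and the matrices $A_k=T_1^{-1}T_{k+1}$ satisfy
$(H_{klm})$ for all distinct $k,l,m$.
\end{theorem}

\begin{proof}
Generic vectors $w_i$ are pairwise independent and have nonzero first
coordinates. If moreover $T_1$ is invertible, we can form the moments with
respect to $a=t_1$. Lemma~\ref{lem:defect} and~(\ref{eq:comm}), whose proofs use
no other assumption on $T$, then bound the two dimensions in~(\ref{eq:C}) from
above by $2(r-n)$ and $3(r-n)$, for every triple $(A_k,A_l,A_m)$.

We may permute the slices, and finitely many generic properties hold
simultaneously for generic vectors. It is therefore enough to show that,
generically, $T_1$ is invertible and $(A_1,A_2,A_3)$ satisfies~(\ref{eq:C}). As
in Lemma~\ref{lem:indet} this is a matter of nonvanishing minors, so a single
example suffices.

We start with $n=3$ and $r=4$. Let $J$ be the all-ones matrix of size $3$, and
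let $e_1,e_2,e_3$ be the standard basis of $K^3$. Pick $c \in K$ with
$c(1+3c) \neq 0$. Set
$$T_1=I_3+cJ, \qquad T_{k+1}=e_ke_k^T \quad (k=1,2,3),$$
and let any further slices be zero. All slices are linear combinations of the
four rank one matrices $J$ and $e_ke_k^T$, so this tensor has a decomposition
with four terms. We have $T_1^{-1}=I_3+c'J$ with $c'=-c/(1+3c) \neq 0$. For
distinct $k,l \in \{1,2,3\}$ it follows that
$$T_1[A_k,A_l]=c'\,(e_ke_l^T-e_le_k^T).$$
Hence $[A_1,A_2]$ has rank $2$, and $\Ima [A_1,A_2]+\Ima [A_1,A_3]=K^3$.

For general $n$ and $r$, let $s=r-n$. Take block diagonal slices made of $s$
copies of this example and of $n-3s$ copies of the $1 \times 1 \times p$ tensor
with slices $1,0,\ldots,0$. The resulting tensor has a decomposition with
$4s+(n-3s)=r$ terms, and its first slice is invertible. The two dimensions
in~(\ref{eq:C}) add up over the blocks, to $2s$ and $3s$ respectively.
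\end{proof}

\end{document}
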